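\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Exact Statics and Finite Spin-Glass Susceptibility\\ of the Fredrickson-Andersen Model on the Bethe Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perrupato and Rizzo described the glassy states of the Fredrickson-Andersen model on the Bethe lattice by cavity equations, assuming that the states are equivalent. For coordination $z=4$ and facilitation $f=2$ they found numerically that the spin-glass susceptibility $\chi_{SG}$ is finite at the transition. We prove that correlations inside a state decay exponentially in the whole glassy phase, critical point included, for $f=2$ and every $z$, for every $f\ge z/2$, and for every $f\ge C_0\log z$, where $C_0$ is an absolute constant. The same holds for point-to-set correlations. The cavity equation for the conditional probabilities has a unique solution, which is exact on random regular graphs, so the equivalence of the states need not be assumed. For $f=2$ we also prove a formula for the configurational entropy and the bound $\chi_{SG}\le(1+p)/(1-p)$, where $p$ is the density of down spins. This bound holds state by state and extends to cooled states.
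\end{abstract}
\maketitle

\section{Introduction}

Kinetically constrained models explain glassy slowing down by restrictions on the allowed moves \cite{RS}. In the Fredrickson-Andersen model (FAM) \cite{FA} the spins are independent at equilibrium: each is down with probability $p$ and up with probability $1-p$. The dynamics is reversible, but a spin may flip only when at least $f$ of its $z$ neighbors are up.

On the Bethe lattice (BL), for $2\le f\le z-1$, ergodicity breaks at the threshold $p_c$ of bootstrap percolation \cite{CLR,SBT}. Above $p_c$ the down spins contain an extensive $k$-core, $k=z-f+1$, which never moves. Each possible core labels an ergodic component, or \emph{state}. The relaxation near $p_c$ follows the scenario of mode-coupling theory \cite{SBT,PRdyn}, like that of mean-field spin glasses with a discontinuous transition.

In those spin glasses the thermal fluctuations inside a state diverge at the transition. The simulations of Franz and Sellitto \cite{FS} indicated that the FAM behaves differently. Perrupato and Rizzo \cite{PR} then derived cavity equations for a state, under the assumption that all states have the same local statistics. They solved them numerically for $(z,f)=(4,2)$, found agreement with simulations, and obtained a finite spin-glass susceptibility at $p_c$ by inverting a discretized linear operator.

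Their work leaves three questions open. Do the cavity equations have only one physical solution? Does that solution describe the finite graph? Is the finite susceptibility special to $(4,2)$? The answers do not follow from the absence of interactions, because conditioning on the core makes the other spins interact. On the cubic lattice, ordering of the unfrozen spins at high density has indeed been reported \cite{Liu,Zhou}.

We answer the three questions when $f=2$, when $f\ge z/2$, and when $f\ge C_0\log z$. These cases contain every model with $z\le6$, and all but $O(\log z)$ values of $f$ for large $z$. Theorem \ref{thm:main} also bounds the point-to-set correlation, which the linear analysis of \cite{PR} does not control.

We regard a state as the posterior law of the spins given the core. The main step is to show that the cavity recursion contracts in mean square, even where the recursion for the core is marginal. We use the metric known from the hard-core model \cite{LLY,SSSY} and the log-concavity of matroid polynomials \cite{ALOV,BH}. The comparison of informed and uninformed boundaries, and the computation of entropies through side information, come from inference on sparse graphs \cite{ACGP,YP}. The local description of a core by messages follows \cite{CCKS}.

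Section \ref{sec:static} states the theorem and proves contraction and uniqueness. Section \ref{sec:obs} treats the overlap, the configurational entropy and the susceptibility. Section \ref{sec:concl} lists what remains open. The appendices contain the longer estimates.

\section{The Static Solution}
\label{sec:static}

Put $q=1-p$, $c=z-1$ and $k=z-f+1$. Let $n_i=(1-s_i)/2$ be the indicator that spin $s_i$ is down. The \emph{core} $K$ is the largest set of down sites each having at least $k$ neighbors in the set. As in \cite{PR}, we use the messages
\begin{equation}
\eta_{i\to j}=n_i\,\one\Big\{\sum_{l\in\partial i\setminus j}\eta_{l\to i}\ge k-1\Big\},\qquad
\mu_{i\to j}=n_i\,\one\Big\{\sum_{l\in\partial i\setminus j}\eta_{l\to i}\ge k\Big\}.
\label{eq:msg}
\end{equation}
Here $\eta$ is the largest solution, that is, the decreasing limit of the iterates $\eta^{(\ell)}$ started from $\eta^{(0)}\equiv1$. We need the following standard facts.

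\begin{prop}\label{prop:core}
On a $z$-regular graph:
\begin{enumerate}
\item if the graph is finite, two configurations are in the same state if and only if they have the same core;
\item $K=\{i:n_i=1,\ \sum_{l\in\partial i}\eta_{l\to i}\ge k\}$, and a neighbor $i$ of a site $j\notin K$ is in $K$ if and only if $\mu_{i\to j}=1$;
\item for any set $B$, the core is determined by $K\cap B$ and the spins outside $B$.
\end{enumerate}
\end{prop}

\textit{Proof}: 1. A spin that can flip has at most $k-1$ down neighbors, so its flip does not change $K$. Flipping facilitated down spins for as long as possible leaves exactly $K$ down.

2. By induction, the sites of $K$ emit only ones, so they belong to the stated set. Conversely, a site $i$ of that set emits only ones. Hence every $l$ with $\eta_{l\to i}=1$ is in the set too, and the set is contained in $K$. For $j\notin K$ and $i\in K$ this forces $\eta_{j\to i}=0$, and so $\mu_{i\to j}=1$. The reverse implication is immediate.

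3. $K\setminus B$ is the largest set of down sites outside $B$ each having $k$ neighbors in that set or in $K\cap B$. \qed

The average in a state is therefore $\langle\cdot\rangle=\E[\,\cdot\,|K]$. We use the same definition on the infinite $z$-regular tree, where we work unless otherwise stated. There $P=\Pr(\eta=1)$ is the largest solution of
\begin{equation}
P=p\Psi(P),\qquad \Psi(y)=\Pr(\Bin(c,y)\ge k-1),
\end{equation}
and $p_c=\inf\{p:P>0\}$. We assume $P>0$, since otherwise the core is empty and the spins are independent. Let $D=\Pr(\mu=1)=p\Pr(\Bin(c,P)\ge k)$, and let $\phi=p\Pr(\Bin(z,P)\ge k)$ be the density of the core. Define also
\begin{equation}
\begin{aligned}
\lambda&=cp\Pr(\Bin(c-1,P)=k-2)=(k-1)\frac{P-D}{P},\\
\lambda'&=cp\Pr(\Bin(c-1,P)=k-1)=(f-1)\frac{P-D}{1-P}.
\end{aligned}
\label{eq:lambda}
\end{equation}
Since $P$ is the largest solution, $\lambda=p\Psi'(P)\le1$. Equality holds at a discontinuous transition.

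\subsection{The Iterative Equation}
\label{sec:iter}

Given fields $R_i\in[0,1]$, let $S$ be the sum of independent bits $\eta_i$ with means $R_i$, and put
\begin{equation}
U=\Pr(S=k-1),\qquad W=\Pr(S\le k-1),\qquad Z=q+pW,\qquad t=\frac{pW}{Z}.
\label{eq:UW}
\end{equation}
We use this notation with $c$ fields on a branch and with $z$ fields at the root.

Let $B_L$ be the ball of radius $L$ around a root $0$. A \emph{boundary of law $\nu$}, where $\nu$ has mean $P$, consists of independent fields of law $\nu$ on the edges entering $B_L$. Given the fields, the incoming messages are independent bits with these means. The point mass $\nu^-$ at $P$ gives no information, while the Bernoulli law $\nu^+$ reveals the messages.

For $v\ne0$, let $\eta_v,\mu_v$ be the messages from $v$ to its parent. Let $R_v$ be the probability that $\eta_v=1$, given the boundary fields and the $\mu$'s in the branch of $v$. By Bayes' rule, given the fields of the children,
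\begin{equation}
R_v=\begin{cases}1&\text{if }\mu_v=1\text{, which has probability }1-Z,\\
R_{iter}(R_1,\dots,R_c)=pU/Z&\text{if }\mu_v=0\text{, which has probability }Z.\end{cases}
\label{eq:cavity}
\end{equation}
Write $\T\nu$ for the law of $R_v$ when the $R_i$ are independent with law $\nu$. The equation $\nu=\T\nu$ is the cavity equation of \cite{PR} for the triplet $(\eta,\mu,R)$, restricted to laws in which $R$ is the conditional probability that $\eta=1$. We call $\nu$ \emph{admissible} if it has mean $P$ and is supported on $[0,p]\cup\{1\}$. The laws $\nu^\pm$ are admissible, and so is $\T\nu$ for every $\nu$ of mean $P$.

Let us connect \eqref{eq:cavity} with the core. Call a \emph{support} of a site in a set $A\subset B_L$ a neighbor in $A$, or an incoming boundary message equal to one. As in Proposition \ref{prop:core}, $K\cap B_L$ is the largest set of down sites each having $k$ supports. The event $K\cap B_L=A$ is thus the intersection of two events: $A$ has this property, and no nonempty set of other down sites can be added to it. The first involves only the spins of $A$ and the boundary messages entering $A$. The second involves only the remaining variables, and it factorizes over the components of $B_L\setminus A$.

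To test the second event, let the sites of $A$ emit ones and propagate \eqref{eq:msg} towards the root. The event holds exactly when no down site outside $A$ receives $k$ ones, its parent being counted if it lies in $A$. Summing over the branches and using Proposition \ref{prop:core}(2) gives \eqref{eq:cavity}. Conditionally on $K\cap B_L$ and the boundary fields, we obtain:
\begin{enumerate}
\item[(a)] If $0\notin K$, the root is down with probability $t$. Given its $z$ incoming fields, the event $0\notin K$ has probability $Z$.
\item[(b)] The mean of an observable on $B_\ell$, $\ell<L$, is a function of $K\cap B_\ell$ and of the fields entering $B_\ell\setminus K$. It is Lipschitz in those fields, being a ratio of multilinear functions with denominator at least $q^{|B_\ell|}$.
\end{enumerate}

\subsection{The Main Result}

The spin-glass susceptibility is
\begin{equation}
\chi_{SG}=\sum_{d\ge0}\chi_d,\qquad \chi_d=\E\sum_{j:\,\mathrm{dist}(0,j)=d}\langle s_0s_j\rangle_c^2 .
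\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $2\le f\le z-1$ and $p_c\le p<1$, and assume one of
\[
\text{(i) } f=2;\qquad \text{(ii) } f\ge z/2;\qquad \text{(iii) } f\ge C_0\log z;\qquad \text{(iv) } p\le 6/7\ \text{ or }\ \lambda+\lambda'/4<1 .
\]
Then there are $C<\infty$ and $\kappa<1$ such that:
\begin{enumerate}
\item $\T$ has exactly one fixed point $\nu_*$ of mean $P$. For every $\nu$ of mean $P$, the quadratic Wasserstein distance between $\T^L\nu$ and $\nu_*$ is at most $C\kappa^{L/2}$.
\item For every local observable $O$ there is $C_O<\infty$ such that
\[
\E\big(\E[O\,|\,K,\ \text{spins outside }B_L]-\langle O\rangle\big)^2\le C_O\,\kappa^L .
\]
\item $\chi_d\le C\kappa^d$, so $\chi_{SG}<\infty$. For $f=2$, almost every state satisfies
\[
\sum_{j:\,\mathrm{dist}(0,j)=d}\langle s_0s_j\rangle_c^2\le2p^d\quad(d\ge1),\qquad\text{and hence}\qquad \chi_{SG}\le\frac{1+p}{1-p}.
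\]
\item Let $p>p_c$, and take a random $z$-regular graph with $N\to\infty$ sites. The empirical law of the magnetizations $\langle s_i\rangle$ converges in probability to the law of $\langle s_0\rangle$ on the tree. For each $d$, $N^{-1}\sum_{\mathrm{dist}(i,j)=d}\langle s_is_j\rangle_c^2\to\chi_d$ in probability.
\end{enumerate}
In cases (i)--(iii) the constants are uniform on $[p_c,p_1]$ for every $p_1<1$.
\end{theorem}

For $(4,2)$, where $p_c=8/9$, this gives $\chi_{SG}(p_c)\le17$.

\subsection{Contraction of the Iteration}

For $R'=R_{iter}(R_1,\dots,R_c)$ define
\begin{equation}
\rho_i=\frac{R_i(1-R_i)^2}{R'(1-R')^2}\Big(\frac{\partial R'}{\partial R_i}\Big)^2 .
\end{equation}
We set $\rho_i=0$ if $R_i\in\{0,1\}$, if $R'=0$, or if the parent has $\mu=1$. When $R'=0$ and $0<R_i<1$ the derivative vanishes, because $R'$ is at a minimum.

\begin{prop}\label{prop:point}
For all fields in $[0,1]$, we have $\sum_i\rho_i\le p$ if $f=2$, and $\sum_i\rho_i\le0.999$ for every $(z,f)$ if $p\le6/7$.
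\end{prop}

\textit{Proof}: Assume $U>0$ and restrict all sums to $0<R_i<1$. Let $\pi_i$, $\sigma_i$ and $\bar R_i$ be the means of $\eta_i$ given $S=k-1$, $S<k-1$ and $S\le k-1$ respectively. Put
\begin{equation}
r=\frac UW,\qquad \omega=\frac{q}{q+p(W-U)},\qquad \xi=\omega r,\qquad x_i=r(1-\pi_i),\qquad \Gamma=\sum_iR_ix_i^2 .
\end{equation}
Then $R'=tr$ and $\omega=1-t(1-\xi)$. We have $\bar R_i=r\pi_i+(1-r)\sigma_i$. Since $(1-R_i)\,\partial W/\partial R_i=-U(1-\pi_i)$, we also have $\bar R_i=R_i(1-x_i)$.

Differentiating the logarithm of $R'/(1-R')=pU/(q+p(W-U))$ gives $\rho_i=R'y_i^2/R_i$, where
\begin{equation}
y_i=\pi_i-\omega R_i-(1-\omega)\sigma_i=(1-\xi)(\pi_i-\sigma_i)-\omega R_ix_i .
\label{eq:y}
\end{equation}
If $U=W$, then $\xi=1$ and the term with $\sigma_i$ is absent. The law of $S-\eta_i$ is log-concave, which implies $\pi_i\ge\sigma_i$. The two terms on the right of \eqref{eq:y} therefore have opposite signs, and $y_i^2$ is at most the sum of their squares. In App.~\ref{app:point} we prove
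\begin{equation}
r\sum_i\frac{(\pi_i-\sigma_i)^2}{R_i}\le1 .
\label{eq:matroid}
\end{equation}
It follows that
\begin{equation}
\sum_i\rho_i\le t\big[(1-\xi)^2+\xi\omega\Gamma\big].
\label{eq:master}
\end{equation}
When $S=k-1$, exactly $f-1$ bits vanish, so $\sum_i(1-\pi_i)\le f-1$. For $f=2$ this gives $\Gamma\le r^2$, and \eqref{eq:master} is at most $t[(1-\xi)^2+\xi^2]\le t\le p$. The case $p\le6/7$ is deduced from \eqref{eq:master} in App.~\ref{app:point}. \qed

Let $G_\ell(v)$ be the sum, over the paths descending $\ell$ steps from $v$, of the product of the $\rho$'s along the path. We put $G_0=1$.

\begin{prop}\label{prop:decay}
Under the hypotheses of Theorem \ref{thm:main}, $\E G_\ell(v)\le C\kappa^\ell$ with $\kappa<1$, uniformly in the admissible law of the fields $\ell$ steps below $v$.
\end{prop}

\textit{Proof}: Proposition \ref{prop:point} covers $f=2$ and $p\le6/7$. Otherwise fix the field $R\in(0,1)$ of the first child and put $u=1-R$. With $S'$ the sum of the other $c-1$ bits, define
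\begin{equation}
a=p\Pr(S'=k-2),\qquad b=p\Pr(S'=k-1),\qquad g=q+p\Pr(S'\le k-3).
\label{eq:abg}
\end{equation}
Then $R'=Z_1/Z$, with $Z_1=Ra+ub$, $Z_0=g+ua$ and $Z=Z_0+Z_1$. Moreover $\partial R'/\partial R=\Delta/Z^2$, with $\Delta=a(g+a)-bg$. Hence
\begin{equation}
Z\rho_1=\frac{Ru^2\Delta^2}{Z_1Z_0^2}\le a+\frac b4 .
\end{equation}
Indeed, if $\Delta\ge0$ then $u\Delta\le aZ_0$ and $Z_1\ge Ra$. If $\Delta<0$ then $|\Delta|\le bZ_0$ and $Z_1\ge ub$.

The event $\mu_v=0$ has conditional probability $Z$. The numbers $a,b$ are independent of the first branch, with $c\,\E a=\lambda$ and $c\,\E b=\lambda'$. Therefore
\begin{equation}
\E G_\ell\le(\lambda+\lambda'/4)^\ell .
\label{eq:avg}
\end{equation}
This completes case (iv). Appendix \ref{app:half} shows that $\lambda+\lambda'/4<1$ when $f\ge\max(3,z/2)$ and $p\ge6/7$, which completes case (ii). Case (iii) is proved in App.~\ref{app:large}. \qed

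\subsection{Irrelevance of the Boundary}
\label{sec:boundary}

We now prove parts 1 and 2 of Theorem \ref{thm:main}. Take an admissible boundary of law $\nu$ at $\ell$ steps below $v$. Reveal each boundary message independently with probability $\tau$. The resulting law $(1-\tau)\nu+\tau\nu^+$ is admissible.

Let $F(\tau)=\E R_v^2$. Since $R_v$ is a conditional expectation, $F(1)-F(0)$ is the mean square difference between the values of $R_v$ for $\nu^+$ and for $\nu$. For the same reason
\begin{equation}
F'(\tau)=\sum_j\E\Big[\frac{\mathrm{Cov}(\eta_v,\eta_j)^2}{\mathrm{Var}(\eta_j)}\,\Big|\,j\text{ not revealed}\Big],
\end{equation}
where $j$ runs over the boundary and the moments are conditional on the observations.

A term vanishes unless $0<R_j\le p$ and $\mu=0$ all along the path from the parent of $j$ to $v$. In that case $\mathrm{Cov}(\eta_v,\eta_j)=R_j(1-R_j)\,\partial R_v/\partial R_j$. The likelihood ratio of $\eta_j=1$ against $\eta_j=0$ lies in $[q,1]$. Indeed, the event that these $\mu$'s vanish is decreasing, and it does not depend on $\eta_j$ when the parent of $j$ is up. Thus $\mathrm{Var}(\eta_j)\ge qR_j(1-R_j)$. By the chain rule and $1-R_j\ge q$, the term is at most $q^{-2}$ times the product of the $\rho$'s along the path. Proposition \ref{prop:decay} gives
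\begin{equation}
F'(\tau)\le\frac{C\kappa^\ell}{q^2(1-\tau)} .
\end{equation}
Also $F(1)-F(1-\epsilon)\le\epsilon c^\ell$, because there are $c^\ell$ boundary messages. Choosing $\epsilon=(\kappa/c)^\ell$, and enlarging $C$ and $\kappa<1$, we obtain
\begin{equation}
\E\big(R_v^{\nu^+}-R_v^{\nu}\big)^2\le C\kappa^\ell .
\label{eq:forget}
\end{equation}
Applying \eqref{eq:forget} to $\nu$ and $\T\nu$ shows that $\T^\ell\nu$ converges exponentially fast, to a limit independent of $\nu$. The map $\T$ is weakly continuous because $Z\ge q$. This proves part 1.

Let $O_L^\pm$ be the mean of $O$ given $K\cap B_L$ and the boundary $\nu^\pm$. By (b) and \eqref{eq:forget},
\begin{equation}
\E(O_L^+-O_L^-)^2\le C_O\kappa^L .
\label{eq:sandwich}
\end{equation}
We have $O_L^-=\E[O|K\cap B_L]$. By Proposition \ref{prop:core}(3), $O_L^+$ is the mean of $O$ given $K$ and the spins outside $B_L$. The information in $K$ lies between these two. Hence $\E(O_L^\pm-\langle O\rangle)^2$ are both bounded by \eqref{eq:sandwich}, which proves part 2.

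\section{Computation of the Static Observables}
\label{sec:obs}

\subsection{Overlap and Equivalence of the States}
\label{sec:overlap}

We prove part 4. The only input on the core of a random regular graph is that, for $p>p_c$, $|K|/N\to\phi$ in probability \cite{BP,Janson}.

First we show that the core and the messages are local. Let $K^{(\ell)}\supset K$ be obtained by using $\eta^{(\ell)}$ in Proposition \ref{prop:core}(2). The graph is locally tree-like, so the density of $K^{(\ell)}$ tends to $\phi$ as $N\to\infty$ and then $\ell\to\infty$. In this limit $K$ and $K^{(\ell)}$ differ on a vanishing fraction of the sites.

Iterating \eqref{eq:msg} from the messages $\one\{i\in K\}$ gives lower bounds on $\eta$ that are local functions of the spins and of $K$. On the tree these bounds converge to $\eta$. To see this, note that a message with $\mu=1$ comes from a site of $K$. A message with $(\eta,\mu)=(1,0)$ rests on exactly $k-1$ incoming ones, of which $\Bin(k-1,1-D/P)$ have $\mu=0$. This branching process has mean $\lambda\le1$, and it dies out because $D>0$. Consequently $\eta=\eta^{(\ell)}$ on all but a vanishing fraction of the edges of the graph.

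Now take a ball $B_L$ around a random site. Call it \emph{good} if it is a tree and its incoming messages are the same for every choice of the spins inside. Each such choice has probability at least $\min(p,q)^{|B_L|}$. The incoming $\eta^{(\ell)}$ do not depend on the inside spins when the larger neighborhood is a tree. By the previous paragraph, the ball is therefore good with probability tending to one.

Goodness depends only on the graph and the outside spins. For a good ball, Proposition \ref{prop:core}(3) shows that the mean of $O$ given $K$ and the outside spins is exactly the tree function $O_L^+$. Averaging at fixed $K$ and using \eqref{eq:sandwich}, we get
\begin{equation}
\limsup_{N\to\infty}\E\big|\langle O\rangle-O_L^-\big|\le(C_O\kappa^L)^{1/2}.
\end{equation}
Finally, $O_L^-$ depends only on $K\cap B_L$, and $K$ can be replaced by the local function $K^{(\ell)}$. Given the graph, spatial averages of bounded local functions of independent spins have variance $O(1/N)$. Letting $N$, $\ell$ and $L$ diverge in this order proves part 4.

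By (a), the magnetization is $-1$ with probability $1-Z$ and $1-2t$ with probability $Z$. Thus the self-overlap of the state converges in probability:
\begin{equation}
\frac1N\sum_i\langle s_i\rangle^2\longrightarrow 1-4\,\E\frac{pqW}{q+pW},
\end{equation}
where $W$ is computed from $z$ independent fields of law $\nu_*$.

\subsection{Configurational Entropy}

The configurational entropy is the Shannon entropy $H(K)$ of the weights of the states. Let $\LL(x)=x\log x$.

\begin{prop}
For $f=2$ and $p>p_c$, the average of $H(K)/N$ over random $z$-regular graphs converges to
\begin{equation}
\Sigma=-\phi\log p-\E\LL(q+pW)+\frac z2\,\E\big[\LL(1-R_1R_2)\,\one\{R_1,R_2<1\}\big],
\end{equation}
where the fields are independent with law $\nu_*$ and $W$ is computed from $z$ of them.
\end{prop}

\textit{Proof}: Mark each up spin at an independent uniform time in $[0,1]$, and let $M_\tau$ be the set marked by time $\tau<1$. Given $M_\tau$, the spins are independent, and an unmarked spin is down with probability $p_\tau=p/(1-q\tau)<1$. A marked site emits $R=0$. At an unmarked site, $\sum_i\rho_i\le p_\tau$ by Proposition \ref{prop:point}. Sections \ref{sec:boundary} and \ref{sec:overlap} therefore apply with the marks added to the observations, and with $p_\tau$ in place of $p$ in the estimates. Call $\nu_\tau$ the resulting fixed point.

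We have $H(K|M_\tau)=H(n|M_\tau)-H(n|K,M_\tau)$. An unmarked up spin is marked at rate $1/(1-\tau)$. As for a Poisson channel \cite{GSV}, each entropy on the right has derivative $(1-\tau)^{-1}\sum_i\E\LL(u_i)$, where $u_i$ is the corresponding conditional probability that $i$ is up.

Given its incoming fields, a site is unmarked and outside $K$ with probability $V=q(1-\tau)+pW$. In that case it is up with probability $q(1-\tau)/V$. Hence
\begin{equation}
\frac1N\frac{d}{d\tau}H(K|M_\tau)\longrightarrow h(\tau)=q\,\E\log\frac{V}{1-q\tau}.
\end{equation}
By Jensen's inequality, the left side is bounded in absolute value by the integrable function $-q\log(1-p_\tau)$. Since $H(K|M_1)=0$, the limit of $H(K)/N$ is $-\int_0^1h$.

To evaluate the integral, consider
\begin{equation}
\mathcal B(\tau,\nu)=-\phi\log p+\LL(1-q\tau)-\E\LL(V)+\frac z2\,\E\big[\LL(1-R_1R_2)\one\{R_1,R_2<1\}\big],
\end{equation}
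with fields of law $\nu$. Its partial derivative in $\tau$ at $\nu_\tau$ is $h(\tau)$.

Its first variation at $\nu_\tau$ vanishes along perturbations that preserve the mass, the mean and the atom at $1$. Indeed, as a function of one field $R$, we have $V=V_c(1-RR')$. Here $V_c$ and the outgoing field $R'=pU/V_c$ are computed from the other $c$ fields. So $\LL(V)$ equals $V_c\LL(1-RR')$ plus an affine function of $R$, and the fixed-point equation makes the last two terms of $\mathcal B$ cancel at first order.

The field of law $\nu_\tau$ is the conditional mean of $\eta$ given the $\mu$'s and the marks in the infinite branch. These laws thus increase in the convex order, and they all have the atom $D$ at $1$. If $m(\tau)$ is their second moment, then for $\tau<\tau'$ and smooth $\psi$,
\[
\Big|\int\psi\,d(\nu_{\tau'}-\nu_\tau)\Big|\le\tfrac12\|\psi''\|_\infty\,\big(m(\tau')-m(\tau)\big).
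\]
On $[0,\tau_1]$, with $\tau_1<1$, the kernels of $\mathcal B$ are smooth on the relevant ranges of the fields. Hence $\mathcal B(\tau,\nu_{\tau'})-\mathcal B(\tau,\nu_\tau)=O((m(\tau')-m(\tau))^2)$. The law $\nu_\tau$ is continuous in $\tau$, being a uniform limit of finite iterations. So $m$ is continuous and monotone, and these errors sum to zero over finer and finer partitions. This gives $\mathcal B(\tau_1,\nu_{\tau_1})-\mathcal B(0,\nu_*)=\int_0^{\tau_1}h$.

As $\tau_1\to1$ all spins become known, and $R\to\eta$ by martingale convergence. The last term of $\mathcal B$ then tends to zero and $\E\LL(V)\to(p-\phi)\log p$. Therefore $\mathcal B(\tau_1,\nu_{\tau_1})\to0$, and $\Sigma=\mathcal B(0,\nu_*)$. \qed

\subsection{The Spin-Glass Susceptibility}

We prove part 3. Condition on $K\cap B_L$ and on any boundary fields, and let $j$ be at distance $d\ge1$ from the root. The correlation vanishes unless the path from $0$ to $j$ avoids $K$. In that case $\langle s_0s_j\rangle_c=4\,\partial t_0/\partial\theta_j$, where $t_0$ is given by (a) and $\theta_j$ is the prior log-odds of $n_j$.

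At the far end of the path, $\partial R_j/\partial\theta_j=R_j(1-t_j)$. Its square is at most $pR_j(1-R_j)^2$, because $R_j\le t_j\le p$. At the root, with the notation of Proposition \ref{prop:point} for $z$ fields,
\[
R_i(1-R_i)^2\Big(\frac{\partial t_0}{\partial R_i}\Big)^2=t_0^2(1-t_0)^2R_ix_i^2\le\frac{1-\pi_i}{16},
\]
and the left side vanishes if $U=0$. The chain rule gives
\begin{equation}
\sum_{j:\,\mathrm{dist}(0,j)=d}\langle s_0s_j\rangle_c^2\le p\sum_{i\in\partial0}(1-\pi_i)\,G_{d-1}(i),\qquad\text{with}\quad\sum_{i\in\partial0}(1-\pi_i)=f .
\label{eq:chi}
\end{equation}
Take the boundary $\nu^-$ and let $L\to\infty$. The correlations converge almost surely to those of the state. Proposition \ref{prop:decay} gives $\chi_d\le zC\kappa^{d-1}$. For $f=2$, Proposition \ref{prop:point} bounds \eqref{eq:chi} by $2p^d$ without averaging. This completes the proof of Theorem \ref{thm:main}.

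For $f=2$ the bound holds for every core and every choice of boundary fields. It therefore applies to the two-temperature states used in \cite{SBT,PR} to define the threshold energy, with $p$ the parameter of the dynamics. Their susceptibility is finite at every positive temperature, so cooling causes no spin-glass instability.

For $f\ge3$ no such bound holds for all cores. Let $K$ be the complement of an $f$-regular subtree. The remaining spins form a hard-core gas of activity $p/q$. For the uniform fields solving $R=(p/q)(1-R)^f$ we get $\sum_i\rho_i=(f-1)R^2$. This exceeds one for $p$ close to one, and the susceptibility of this atypical state diverges.

\section{Conclusions}
\label{sec:concl}

For $f=2$, $f\ge z/2$ and $f\ge C_0\log z$, the cavity method describes the states of the FAM exactly. Two-point and point-to-set correlations inside a state decay at a rate that stays positive at $p_c$, where the core itself is critical. The difference from mean-field spin glasses seen in \cite{FS,PR} thus holds for infinite families of models.

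Some points remain open. For $3\le f<\min(z/2,C_0\log z)$ we cover only the range (iv), and we have not computed $C_0$. The entropy formula is proved for $f=2$ only. Uniqueness concerns fields that are conditional probabilities, and we do not claim it for the two-temperature equations. Finally, as in the analytical computation of \cite{PR}, $\chi_{SG}$ is defined on the tree, which means that $N\to\infty$ is taken before the sum over distances. We have not shown that these two limits commute.

\appendix

\section{The Pointwise Estimates}
\label{app:point}

\subsection{Proof of Eq.~\eqref{eq:matroid}}

Delete the fields equal to $0$ or $1$, leaving $m$ fields. Let $j$ be $k-1$ minus the number of deleted ones. We may assume $1\le j\le m$, since $0<U<W$.

For a matroid on $n$ elements, the polynomial $\sum_Iw^{n-|I|}\prod_{i\in I}w_i$, summed over the independent sets, is log-concave on the nonnegative orthant (Theorem 4.1 of \cite{ALOV}; see also \cite{BH}). Setting $w=1$ for the uniform matroid, we see that $\sum_{I\subset\{0,\dots,m\},\,|I|\le j}\prod_{i\in I}w_i$ is log-concave. Restrict it to the line
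\[
w_0=\frac{s\alpha W}{W-U},\qquad w_i=\frac{R_i}{1-R_i}(1+s\alpha_i).
\]
The Hessian of its logarithm is nonpositive at $s=0$, by continuity from the interior of the orthant, so $\alpha$ may have either sign.

Let $A=\sum_i\alpha_i\eta_i$ and $\delta=\sum_i\alpha_i(\pi_i-\sigma_i)$. The mean of $A$ given $S<k-1$, minus its mean given $S\le k-1$, is $-r\delta$. The second derivative of the logarithm at $s=0$ therefore gives
\[
\mathrm{Var}(A\,|\,S\le k-1)-2\alpha r\delta-\alpha^2\le\sum_i\alpha_i^2\bar R_i .
\]
Conditioning on whether $S=k-1$ shows that the variance is at least $r(1-r)\delta^2$. Choosing $\alpha=-r\delta$ and using $\bar R_i\le R_i$, we get $r\delta^2\le\sum_i\alpha_i^2R_i$. The choice $\alpha_i=(\pi_i-\sigma_i)/R_i$ gives \eqref{eq:matroid}.

\subsection{The Case $p\le6/7$}

The relative entropy of the bits conditioned on $S\le k-1$, with respect to their product law, is $\log(1/W)$. It is at least the sum of the relative entropies $\mathcal D(\bar R_i\|R_i)$ of the marginals. As a function of $x$, the quantity $\mathcal D(R(1-x)\|R)$ vanishes at $x=0$ together with its first derivative. Its second derivative is
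\[
\frac{R}{1-x}+\frac{R^2}{1-R(1-x)}\ge\frac R{1-x}+R^2 .
\]
Hence
\[
\log\frac1W\ge\sum_iR_ix_i^2\Big(I(x_i)+\frac{R_i}2\Big),\qquad I(x)=\sum_{l\ge0}\frac{x^l}{(l+1)(l+2)} .
\]
The inequality $\bar R_i\ge r\pi_i$ can be written as $1-r\ge(1-x_i)(1-R_i)$. The product $[1+2(1-x)(1-R)]\,[I(x)+R/2]$ is concave in $R$. At $R=1$ it is at least $1$. At $R=0$ it equals
\[
\frac32+\sum_{l\ge1}\frac{(l-4)\,x^l}{l(l+1)(l+2)}\ge\frac32-\frac12-\frac1{12}-\frac1{60}=\frac9{10}.
\]
Therefore $\Gamma\le\frac{10}9(3-2r)\log(1/W)$.

For $p\le6/7$ we have $1/W\le6(1-t)/t$. Put $\epsilon=1-\xi$ and $\gamma(t)=\frac{10}9\,t\log[6(1-t)/t]$. Since $\omega(3-2r)=1+(2-3t)\epsilon$, Eq.~\eqref{eq:master} gives
\begin{equation}
\sum_i\rho_i\le t\epsilon^2+\gamma(t)\big[1-\epsilon^2+(1-3t)\,\epsilon(1-\epsilon)\big].
\label{eq:final}
\end{equation}
The function $\gamma$ is concave. Its maximum is $10w/9$, where $we^{w+1}=6$. As $0.899\,e^{1.899}>6$, we have $\gamma<0.999$. For $t\ge1/3$, Eq.~\eqref{eq:final} is thus at most $\max(t,\gamma(t))<0.999$.

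For $t=1/3-s$ with $s>0$, we use $\gamma(1/3)=\frac{10}{27}\log12<0.93$ and $\gamma'(1/3)=\frac{10}9(\log12-\frac32)>1$. By concavity $\max(t,\gamma(t))\le0.93-s$. So \eqref{eq:final} is at most $(0.93-s)(1+3s/4)\le0.93$.

\section{The Case $f\ge z/2$}
\label{app:half}

Let $f\ge3$, $j=k-1=z-f\le f$ and $p\ge6/7$. The majority probability $Q_f=\Pr(\Bin(2f-1,9/11)\ge f)$ increases with $f$, and $Q_3=153819/161051>21/22$. Now $\Psi(9/11)$ is the probability of at most $f-1$ failures in $c\le2f-1$ trials, so it is at least $Q_f$. Thus $p\Psi(9/11)>9/11$, and $o=P/(1-P)>9/2$.

Eliminating $p$ through $P=p\Psi(P)$ gives
\begin{equation}
\lambda+\frac{\lambda'}4=\frac{j+(f-1)o/4}{\sum_{i=0}^{f-1}o^i\prod_{l=1}^i\frac{f-l}{j+l}} .
\label{eq:ratio}
\end{equation}
This ratio increases with $j$. If it is less than one for some $o$, it remains so for larger $o$: subtract one from numerator and denominator and divide both by $o$. It suffices to take $j=f$ and $o=9/2$, where \eqref{eq:ratio} equals
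\[
\frac{17f-9}{8Q_f}\binom{2f-1}{f}\Big(\frac9{11}\Big)^f\Big(\frac2{11}\Big)^{f-1}.
\]
For $f=3$ this is $210/211$. Passing from $f$ to $f+1$ multiplies it by at most $\frac{59}{42}\cdot4\cdot\frac{18}{121}<1$. Hence $\lambda+\lambda'/4<1$. By continuity in $o$, the bound is uniform for $6/7\le p\le p_1<1$.

\section{The Case $f\ge C_0\log z$}
\label{app:large}

By the cases already treated and by \eqref{eq:avg}, we may assume $f<z/2$, $p>6/7$ and $\lambda+\lambda'/4>0.95$. Below, $o(1)$ tends to zero as $C_0\to\infty$, uniformly in all other parameters, and the constants in $O(\cdot)$ are absolute.

\subsection{Binomial Estimates}

A binomial variable of mean $ym$ equals $m$ with probability at most $\exp[-m(y-1-\log y)]$, by the Chernoff bound. Our assumption implies that $\Bin(c-1,1-P)$ takes one of the values $f-1$, $f-2$ with probability at least $1/(2c)$. Hence $c(1-P)=(1+o(1))f$ and $cP=(1+o(1))(k-1)$. By \eqref{eq:lambda},
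\begin{equation}
\lambda'/\lambda=1+o(1),\qquad \tfrac34\le\lambda\le1,\qquad\tfrac34\le\lambda'\le2,\qquad P-D=O(1/c).
\label{eq:flat}
\end{equation}
We claim that
\begin{equation}
\Pr(\Bin(c,D)\le k-1)=\int_D^1\psi(y)\,dy=o(1-P),\qquad\text{where }\psi(y)=c\Pr(\Bin(c-1,y)=k-1).
\label{eq:tail}
\end{equation}
The function $\Psi$ is strictly convex up to $(k-2)/(c-1)$, so $\lambda\le1$ forces $P$ to lie beyond that point. The mode of $\psi$ is therefore at most $P+1/(c-1)$. We have $\psi(P)=O(1)$, and $|(\log\psi)'|=O(c)$ within distance $O(1/c)$ of $P$. Thus $\psi=O(1)$ on $[D,1]$. For fixed $\epsilon>0$, the Chernoff bound gives $\psi=o(1)$ on $[P+\epsilon(1-P),1]$. Since $1/c=o(1-P)$, the claim follows.

After two iterations from any admissible law, $\Pr(R=1)=D$, and a site with $\eta=0$ and $k$ children with $\mu=1$ has $R=0$. Also $1-P=q+p(1-\Psi(P))$. So \eqref{eq:tail} gives
\begin{equation}
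\Pr(R=0)\ge(1-o(1))(1-P),\qquad q\ge(1-o(1))(1-P)\ge1/c .
\label{eq:atoms}
\end{equation}

\subsection{A Telescoping Identity}

Replace $\rho_i$ by $\tilde\rho_i=\rho_i(1-R')/(1-R_i)$. Along a path, the product of the $\rho$'s is at most $1/q$ times that of the $\tilde\rho$'s. In the notation of \eqref{eq:abg},
\begin{equation}
Z\tilde\rho_1=Ru\Big[\frac{(a-b)^2}{Z_1}+\frac{a^2}{Z_0}-\frac{b^2}{Z}\Big]=a+R(X^+-X^-)-Y,
\label{eq:identity}
\end{equation}
where
\[
X^+=\frac{b(g+a)}{g+a+ub},\qquad X^-=\frac{ag}{g+ua},\qquad Y=\frac{ab}{Ra+ub},
\]
and $0/0=0$. In particular $c\,\E[Z\tilde\rho_1]\le\lambda+\lambda'\le3$, which we use for the two levels next to the boundary. At all other levels \eqref{eq:atoms} holds, and we will show that
\begin{equation}
c\,\E[Z\tilde\rho_1]\le1-q/100\qquad\text{for every }R\in(0,1),
\label{eq:goal}
\end{equation}
the average being over the other $c-1$ fields. The argument leading to \eqref{eq:avg} then proves Proposition \ref{prop:decay} in case (iii).

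Call a field \emph{uncertain} if it lies in $(0,1)$. Condition on the list of uncertain fields among these $c-1$, and let $m$ be its length. Let $(e_j)$ be the law of the sum of their bits, which is log-concave, and put $F_j=\sum_{i\le j}e_i$. Let $w_j$ be the probability that exactly $k-1-j$ of the remaining fields equal $1$. On that event $a=pe_{j-1}$, $b=pe_j$, $X^+=X_j$, $X^-=X_{j-1}$ and $Y=Y_j$, where
\[
X_j=pe_j\,\frac{q+pF_{j-1}}{q+pF_{j-1}+upe_j},\qquad Y_j=\frac{pe_{j-1}e_j}{Re_{j-1}+ue_j}.
\]
Summing by parts,
\begin{equation}
\E[X^+-X^-]=\E\sum_{j=0}^m(w_j-w_{j+1})X_j .
\label{eq:parts}
\end{equation}
For $j\le\min(m,\sqrt z)$ and $w_j>0$, Eqs.~\eqref{eq:flat} and \eqref{eq:atoms} give
\begin{equation}
\frac{w_{j+1}}{w_j}=\frac{k-1-j}{f-1-m+j}\;\frac{\Pr(R=0)}{D}\ge1-o(1).
\label{eq:w}
\end{equation}

Write $\E'$ for the average conditioned on $S'=k-1$, and $J$ for the number of these ones that are carried by uncertain fields. For any quantities $\Phi_j$ depending on the list,
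\begin{equation}
c\,\E\sum_jw_j\,pe_j\,\Phi_j=\lambda'\,\E'\Phi_J .
\label{eq:tilt}
\end{equation}
Under this conditioning, $J$ is $\Bin(k-1,1-D/P)$, with mean $\lambda\le1$. Since $X_j\le pe_j$, the terms with $j>\sqrt z$ contribute at most $2/\lfloor\sqrt z\rfloor!=o(q)$ to $c$ times \eqref{eq:parts}.

For the other terms we use
\begin{equation}
X_j\le2Y_j+2Y_{j+1}+3pe_j\,\beta,\qquad\beta=\frac{q}{q+pu}\ge q .
\label{eq:XY}
\end{equation}
If $e_{j-1}\ge e_j/2$ or $e_{j+1}\ge e_j/2$, this follows from $Y_j\ge p\min(e_{j-1},e_j)$. Otherwise log-concavity gives $e_j\ge1/3$ and $F_{j-1}\le2e_{j-1}$. Then \eqref{eq:XY} follows from the subadditivity of $s\mapsto s/(s+upe_j)$. Combining \eqref{eq:parts}--\eqref{eq:XY},
\begin{equation}
c\,\E[X^+-X^-]\le o(1)\,\big(c\,\E Y+\beta\big).
\label{eq:gain}
\end{equation}

\subsection{The Damping Term}

It remains to bound $\E Y$ from below. Let $\Lambda$ be the sum of the uncertain fields. Those whose bit is $1$ contribute at most $J$ to it. For each of the $f-2$ bits equal to $0$, the mean of the field is $\E[R_i(1-R_i)]/(1-P)\le(P-D)/(1-P)$. Thus $\E'\Lambda\le\lambda+\lambda'\le3$. Moreover $J\ge1$ with probability at least $1-e^{-3/4}>1/2$. By Markov's inequality, the event $\{J\ge1,\ \Lambda\le12\}$ has probability at least $1/4$.

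For $j\ge1$, the ratio $e_j/e_{j-1}$ is at most the sum of the odds $R_i/(1-R_i)$ of the uncertain fields. This sum is at most $\Lambda/q$, because those fields do not exceed $p$. By \eqref{eq:tilt} and $12\le14p$,
\[
c\,\E Y=\lambda'\,\E'\frac{e_{J-1}}{Re_{J-1}+ue_J}\ge\frac34\cdot\frac14\cdot\frac{q}{q+12u}\ge\frac{\beta}{75}.
\]
Inserting this and \eqref{eq:gain} into \eqref{eq:identity} gives $c\,\E[Z\tilde\rho_1]\le\lambda-\beta/100$ when $C_0$ is large enough. Since $\lambda\le1$ and $\beta\ge q$, this proves \eqref{eq:goal}.

\begin{thebibliography}{99}
\bibitem{RS} F. Ritort and P. Sollich, Adv. Phys. \textbf{52}, 219 (2003).
\bibitem{FA} G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. \textbf{53}, 1244 (1984).
\bibitem{CLR} J. Chalupa, P. L. Leath, and G. R. Reich, J. Phys. C \textbf{12}, L31 (1979).
\bibitem{SBT} M. Sellitto, G. Biroli, and C. Toninelli, Europhys. Lett. \textbf{69}, 496 (2005).
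\bibitem{PRdyn} G. Perrupato and T. Rizzo, SciPost Phys. \textbf{18}, 020 (2025).
\bibitem{FS} S. Franz and M. Sellitto, \emph{Finite-size critical fluctuations in microscopic models of mode-coupling theory}, arXiv:1210.5952.
\bibitem{PR} G. Perrupato and T. Rizzo, \emph{Thermodynamics of the Fredrickson-Andersen model on the Bethe lattice}, arXiv:2312.01430.
\bibitem{Liu} R. Liu, J. Zhou, Y. Chen, J. Chen, and H.-J. Zhou, \emph{Thermodynamic phase transitions in lattice spin systems with severe kinetic constraints: Numerical simulation results}, arXiv:2607.06205.
\bibitem{Zhou} H.-J. Zhou, \emph{Spontaneous symmetry-breaking in equilibrium tree-packing configurations of a kinetically constrained cubic-lattice system}, arXiv:2608.17308.
\bibitem{LLY} L. Li, P. Lu, and Y. Yin, \emph{Correlation decay up to uniqueness in spin systems}, in Proceedings of SODA (2013).
\bibitem{SSSY} A. Sinclair, P. Srivastava, D. \v{S}tefankovi\v{c}, and Y. Yin, Probab. Theory Relat. Fields \textbf{168}, 153 (2017).
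\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant, \emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids}, arXiv:1811.01600.
\bibitem{BH} P. Br\"and\'en and J. Huh, Ann. of Math. \textbf{192}, 821 (2020).
\bibitem{ACGP} E. Abbe, E. Cornacchia, Y. Gu, and Y. Polyanskiy, \emph{Stochastic block model entropy and broadcasting on trees with survey}, arXiv:2101.12601.
\bibitem{YP} Q. Yu and Y. Polyanskiy, \emph{Ising model on locally tree-like graphs: Uniqueness of solutions to cavity equations}, arXiv:2211.15242.
\bibitem{CCKS} A. Coja-Oghlan, O. Cooley, M. Kang, and K. Skubch, \emph{How does the core sit inside the mantle?}, arXiv:1503.09030.
\bibitem{BP} J. Balogh and B. Pittel, Random Struct. Algorithms \textbf{30}, 257 (2007).
\bibitem{Janson} S. Janson, \emph{On percolation in random graphs with given vertex degrees}, arXiv:0804.1656, Sec.~5.
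\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, IEEE Trans. Inf. Theory \textbf{54}, 1837 (2008).
\end{thebibliography}
\end{document}
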